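\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Large deviations for the internal distance]{Sharp large deviations
for the internal distance in the three-dimensional interlacement set}
\author{Claude}
\date{Autonomous unpublished manuscript}

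\begin{abstract}
We determine, up to logarithmic factors, the large deviation speed for the
upper tail of the internal distance in the random interlacement set on
$\Z^3$. It is governed by the graph distance on the range of a single random
walk. If $\gamma$ is the growth exponent of that distance, the optimal
exponent in the stretched exponential bound of \v{C}ern\'y and Popov is
$3/(3+2\gamma)$. We also find the scale above which the internal distance on
the range of a random walk on the three-dimensional torus of size $N$ is
comparable to the usual distance. Its exponent in $\ln N$ is $1+2\gamma/3$.
\end{abstract}

\maketitle

\section{Introduction and the results}

This paper is about the probability that the internal (or chemical) distance
in the interlacement set of $\Z^3$ is atypically large. Random
interlacements, introduced by Sznitman~\cite{Szn10}, form a Poisson cloud of
doubly infinite random walk trajectories, and $\I^u$ is the set of sites that
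the cloud covers at intensity $u>0$. The construction is recalled in
Section~\ref{s_prelim}. For $A\subset\Z^3$, let $\rho_A(x,y)$ be the length
of a shortest nearest-neighbour path from $x$ to $y$ inside $A$. Put
$\rho_u=\rho_{\I^u}$, $\IP^u_0=\IP[\,\cdot\mid 0\in\I^u]$ and
$B(n)=[-n,n]^3\cap\Z^3$.

\v{C}ern\'y and Popov~\cite{CP12} proved a shape theorem for $\rho_u$: there
is a norm $\sigma_u$ such that, $\IP^u_0$-a.s., $\rho_u(0,x)/\sigma_u(x)\to1$
as $x\to\infty$ in $\I^u$. Their main estimate is that, for some
$C,C'<\infty$ and $\delta>0$ and all $n$,
\begin{equation}\label{e_CP}
 \IP^u_0\big[\rho_u(0,x)>Cn\text{ for some }x\in\I^u\cap B(n)\big]
 \le C'e^{-n^\delta}.
\end{equation}
They applied it to the simple random walk on the torus $(\Z/N\Z)^3$ started
from the uniform distribution. Let $P^N$ be its law, $\I^u_N$ its range up to
time $\lfloor uN^3\rfloor$, $\rho^u_N$ the internal distance in $\I^u_N$, and
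$d_N$ the graph distance of the torus. They showed that, for $\bar C$ and
$\kappa$ large enough,
\begin{equation}\label{e_CPtorus}
 \lim_{N\to\infty}P^N\big[\rho^u_N(x,y)\le\bar C d_N(x,y)
 \text{ for all }x,y\in\I^u_N\text{ with }d_N(x,y)\ge\ln^\kappa N\big]=1.
\end{equation}
Their results hold in every dimension $d\ge3$, and the best values of
$\delta$ and $\kappa$ were left open. We determine both for $d=3$.

The answer is expressed through a single simple random walk $(X_t)$ on
$\Z^3$. For integers $s\le t$, let $\rho[s,t]$ be the internal distance
between $X_s$ and $X_t$ in the set $\{X_s,\dots,X_t\}$, and let
\[
 \gamma=\limsup_{t\to\infty}\frac{\ln E\rho[0,t]}{\ln\sqrt t}\in[1,2]
\]
be its growth exponent. For real $r,b,n\ge1$ define
\begin{gather*}
 \Delta(r)=E\max_{t\le r^2}\rho[0,t],\qquad \Psi(b)=b\,\Delta(b^{2/3}),\\
 \beta(n)=\sup\{b\ge1:\Psi(b)\le n\}.
\end{gather*}
Our main result says that $\beta(n)$ is the large deviation speed, up to
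powers of $\ln n$.

\begin{theorem}\label{t_main}
Let $u>0$, $\eps>0$ and $A<\infty$. For all $n$ large enough,
\begin{equation}\label{e_upper}
 \IP^u_0\big[\rho_u(0,x)>\sigma_u(x)+\eps n\text{ for some }
 x\in\I^u\cap B(n)\big]\le\exp\Big(-\frac{\beta(n)}{\ln^{15}n}\Big),
\end{equation}
and, for every $x\in\Z^3$ with $\|x\|_\infty=n$,
\begin{equation}\label{e_lower}
 \IP^u_0\big[x\in\I^u,\ \rho_u(0,x)>An\big]
 \ge\exp\big(-\beta(n)\ln^{7}n\big).
\end{equation}
\end{theorem}

This identifies the best exponent in~\eqref{e_CP}.

\begin{theorem}\label{t_delta}
Let $u>0$ and
\[
 \delta_*=\frac{3}{3+2\gamma}.
\]
If $\delta<\delta_*$ and $C>\max\{\sigma_u(x):\|x\|_\infty\le1\}$, then
\eqref{e_CP} holds for some $C'$. If $\delta>\delta_*$, then \eqref{e_CP}
fails for all $C$ and $C'$.
\end{theorem}

\begin{remark}
We do not compute $\gamma$, and we do not prove that the upper limit defining
it is a limit. Theorem~\ref{t_main} needs neither. If the limit exists, both
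probabilities in that theorem equal $\exp(-n^{\delta_*+o(1)})$, the second
one provided that $A>\max\{\sigma_u(x):\|x\|_\infty\le1\}$. A comparison with
loop-erased random walk gives $\gamma\le5/3$ (Remark~\ref{r_lerw}), so that
$9/19\le\delta_*\le3/5$. The Brownian analogue of $\gamma$ is studied
in~\cite{Shi26}; see also~\cite{SLD26}. The powers of the logarithm are not
optimised.
\end{remark}

On the torus, the critical scale is $\Psi(\ln N)$, up to powers of
$\ln\ln N$.

\begin{theorem}\label{t_torus}
For every $u>0$ there is $\bar C<\infty$ such that the following hold with
$P^N$-probability tending to one.
\begin{itemize}
\item[(a)] For all $x,y\in\I^u_N$,
\[
 \rho^u_N(x,y)\le\bar C\max\big\{d_N(x,y),\,\Psi(\ln N)(\ln\ln N)^{40}\big\}.
\]
\item[(b)] There is $x\in\I^u_N$ such that
$\rho^u_N(x,y)\ge\Psi(\ln N)/(\ln\ln N)^{9}$ for all $y\in\I^u_N$ with
$d_N(x,y)\ge\ln N$.
\end{itemize}
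Consequently \eqref{e_CPtorus} holds if $\kappa>1+2\gamma/3$, and it fails
for every $\bar C$ if $\kappa<1+2\gamma/3$.
\end{theorem}

For supercritical Bernoulli percolation the corresponding probabilities decay
exponentially in $n$, by Antal and Pisztora~\cite{AP96} and Garet and
Marchand~\cite{GM07}. Theorem~\ref{t_delta} shows that this is false for
$\I^u$ in $\Z^3$, however large $u$ is. Drewitz, R\'ath and
Sapozhnikov~\cite{DRS14} extended the shape theorem to a class of correlated
models, with a weaker tail bound than~\eqref{e_CP}. On the torus, Procaccia
and Shellef~\cite{PS14} obtained \eqref{e_CPtorus} with $\kappa=15$ and
slowly growing $\bar C$; our threshold is at most $19/9$. The behaviour of
$\sigma_u$ as $u\to0$ in dimensions $d\ge5$ is studied
in~\cite{HPR23,HLPS26}. The first of these papers points out that in $d=3$
this question is tied to the graph distance along one random walk. Here the
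same quantity appears at every fixed intensity.

The function $\Psi$ arises as follows. Removing all trajectories but one from
a box of side $b$ costs $e^{-cb}$, because the box has capacity of order $b$.
At a similar cost the remaining trajectory can be steered, like a snake,
through $b$ cells filling the box. These cells have side $b^{2/3}$. Inside a
cell the trajectory behaves almost like a free walk, so it needs an internal
distance of about $\Delta(b^{2/3})$ to cross it. The result is a labyrinth of
length $\Psi(b)$.

The harder task is to show that nothing is cheaper. A bad configuration may
use any number of trajectories, and adding a trajectory can create remote
points as well as shortcuts, so there is no monotonicity in $u$ to exploit.
We argue by packing. A large internal distance forces many disjoint balls of
the metric $\rho_u$, and each of them contains a piece of a trajectory. Once
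the pieces outnumber the cells, most of them must travel through cells that
other pieces already cross, and must avoid those pieces. This is unlikely
enough to beat the number of ways of choosing them.

Section~\ref{s_prelim} fixes the notation, and Section~\ref{s_range} gives
the properties of $\Delta$ that we need. The packing argument is carried out
in Section~\ref{s_inter}, whose outcome is Proposition~\ref{p_good}.
Sections~\ref{s_upper} and~\ref{s_lower} prove the two bounds of
Theorem~\ref{t_main}, and the latter ends with the proof of
Theorem~\ref{t_delta}. Section~\ref{s_torus} treats the torus.

\section{Preliminaries}\label{s_prelim}

From now on $\|\cdot\|$ is the $\ell_\infty$-norm. Diameters, distances
between sets and the balls $B(x,r)\subset\Z^3$, $B(r)=B(0,r)$, refer to this
norm. Paths are nearest-neighbour paths, and $\e_1$ is the first coordinate
vector. The letters $c,c',C$ denote positive finite constants that may change
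from line to line. They, and the meaning of `large', may depend on the fixed
parameters $u$, $\eps$ and $A$.

Let $P_x$ be the law of the simple random walk started at $x$, let $g$ be its
Green function, and let $H_A$ and $T_A$ be the entrance time in $A$ and the
exit time from $A$. For finite $A$ and $x\in A$, let $e_A(x)$ be the
probability that the walk started at $x$ never returns to $A$, and put
$\capa A=\sum_{x\in A}e_A(x)$. We use the standard facts (see~\cite{Law91})
\begin{equation}\label{e_pot}
 P_x[H_A<\infty]=\sum_{y\in A}g(x,y)e_A(y),\quad
 g(x,y)\asymp\frac1{1+\|x-y\|},\quad \capa B(R)\asymp R.
\end{equation}

The random interlacement~\cite{Szn10} is a Poisson process of labelled doubly
infinite trajectories with intensity $\nu\otimes du$, and $\I^u$ is the union
of the ranges of those with label at most $u$. The measure $\nu$ has the
following property. For finite $A$, the trajectories that meet $A$, observed
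from their first entrance in $A$, are distributed under $\nu$ according to
$\sum_{x\in A}e_A(x)P_x$. In particular
$\IP[\I^u\cap A=\emptyset]=e^{-u\capa A}$. Splitting according to which set
is met first and using~\eqref{e_pot}, we get for disjoint finite $A,A'$
\begin{equation}\label{e_both}
 \nu[\text{the trajectory meets both }A\text{ and }A']
 \le C\,\frac{\capa A\,\capa A'}{\dist(A,A')}.
\end{equation}

\begin{lemma}\label{l_hit}
\textup{(i)} If $A\subset B(x,R)$ is connected and $\diam A\ge2$, then
\[
 P_x[H_A\le R^2]\ge\frac{c\,\diam A}{R\,\ln\diam A}.
\]
\textup{(ii)} There is an integer $K\ge3$ such that, if $R\ge10$,
$x\in B(2R)$, and $A\subset B(2R)$ is connected with $\diam A\ge R/3$, then
$P_x[H_A<T_{B(KR)}]\ge c/\ln R$.
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma~3.2]{CP12}. For (ii), apply (i) to a starting point
of norm $\lceil3R\rceil$ and compare with~\eqref{e_pot}. This gives
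$\capa A\ge cR/\ln R$. By \eqref{e_pot} again, the probability of ever
hitting $A$ is at least $c\capa A/R$ from $B(2R)$, and at most
$C\capa A/(KR)$ from outside $B(KR)$. Take $K$ large and subtract.
\end{proof}

We keep this value of $K$ throughout. For $x\in\Z^3$, let $x^u$ be the point
of $\I^u$ closest to $x$, with ties broken in a translation invariant way.

\begin{lemma}\label{l_mean}
As $\|y\|\to\infty$, we have $\IE\rho_u(0^u,y^u)=\sigma_u(y)+o(\|y\|)$.
\end{lemma}

\begin{proof}
By translation invariance, the shape theorem \cite[Theorem~1.1]{CP12} holds
$\IP$-a.s.\ around every point of $\I^u$. Since the law of $y^u-y$ does not
depend on $y$, it follows that $\rho_u(0^u,y^u)/\sigma_u(y)\to1$ in
probability. Let $s\ge\|y\|$ be an integer. If $\I^u$ meets $B(s)$, then
$0^u\in B(s)$ and $y^u\in B(0^u,4s)$. So \eqref{e_CP}, which is
\cite[Theorem~1.3]{CP12}, gives
$\IP[\rho_u(0^u,y^u)>Cs]\le e^{-cs}+Cs^3e^{-s^\delta}$. Hence the ratios are
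uniformly integrable.
\end{proof}

The next inequality is of a well-known type, see~\cite{Wu00,HP02}. We include
the short proof.

\begin{lemma}\label{l_conc}
Let $\omega$ be a Poisson process with finite intensity $\mu$, and let $F$ be
a bounded functional with $|F(\omega+\delta_w)-F(\omega)|\le a(w)$ for all
$\omega$ and $w$. If $\lambda>0$ and $\int e^{\lambda a}d\mu<\infty$, then
\[
 \ln\IE e^{\lambda(F-\IE F)}\le\int(e^{\lambda a}-1-\lambda a)\,d\mu.
\]
\end{lemma}

\begin{proof}
Write $\omega$ as a sum of independent Poisson processes
$\omega_1,\dots,\omega_k$ of intensity $\mu/k$, and reveal them in turn.
Given the first $i-1$ of them, the $i$th martingale increment has the form
$Y-\IE Y$ with $|Y|\le S:=\int a\,d\omega_i$. Moreover,
\begin{align*}
 \ln\IE e^{\lambda(Y-\IE Y)}&\le\IE[e^{\lambda Y}-1-\lambda Y]
 \le\IE[e^{\lambda S}-1-\lambda S]\\
 &=\frac1k\int(e^{\lambda a}-1-\lambda a)\,d\mu+O(k^{-2}).
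\end{align*}
Sum over $i$ and let $k\to\infty$.
\end{proof}

\section{Estimates on the range of the random walk}\label{s_range}

Write $M(t)=\max_{s\le t}\rho[0,s]$, so that $\Delta(r)=EM(r^2)$. Everything
in this section comes from the relations
\begin{equation}\label{e_sub}
 \rho[s,t]\le\rho[s,s']+\rho[s',t]\quad(s\le s'\le t),\qquad \rho[s,s+1]=1.
\end{equation}

\begin{lemma}\label{l_tail}
For $r,\lambda\ge1$ we have $\max\{1,cr\}\le\Delta(r)\le r^2$ and
$\Delta(r)\le\Delta(\lambda r)\le3\lambda^2\Delta(r)$. For every integer
$k\ge1$,
\[
 P[M(r^2)\ge3k\Delta(r)]\le2^{-k}.
\]
\end{lemma}

\begin{proof}
The first bounds follow from $\|X_t-X_0\|\le\rho[0,t]\le t$. By
\eqref{e_sub}, $EM(t)$ is subadditive in the integer $t$. The interval
$[0,\lambda^2r^2]$ is covered by at most $3\lambda^2$ consecutive intervals
of length $\lfloor r^2\rfloor$, which gives the bound on $\Delta(\lambda r)$.

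Let $a=\lfloor2\Delta(r)\rfloor+1\le3\Delta(r)$. Put $\tau_0=0$, and let
$\tau_{j+1}$ be the first $t>\tau_j$ with $\rho[\tau_j,t]=a$. By
\eqref{e_sub}, $\rho[0,t]<ka$ for $t<\tau_k$. So $M(r^2)\ge ka$ implies that
$\tau_{j+1}-\tau_j\le r^2$ for all $j<k$. By the strong Markov property and
Markov's inequality, each of these events has conditional probability at most
$1/2$.
\end{proof}

It follows that, for $b,\lambda\ge1$,
\begin{equation}\label{e_Psi}
 cb^{5/3}\le\Psi(b)\le b^{7/3},\qquad
 \lambda\Psi(b)\le\Psi(\lambda b)\le3\lambda^{7/3}\Psi(b).
\end{equation}
Hence $n^{3/7}\le\beta(n)\le Cn^{3/5}$. Since
$\Psi(\beta(n)/2)\le n<\Psi(2\beta(n))$ when $\beta(n)\ge2$, we also have,
for $2\le\lambda\le\beta(n)$,
\begin{equation}\label{e_beta}
 \Psi(\beta(n)/\lambda)\le2n/\lambda,\qquad
 \Psi(\lambda\beta(n))\ge\lambda n/2.
\end{equation}

\begin{lemma}\label{l_exponent}
We have $\limsup_{r\to\infty}\ln\Delta(r)/\ln r=\gamma$. Consequently
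\[
 \limsup_{b\to\infty}\frac{\ln\Psi(b)}{\ln b}=1+\frac{2\gamma}3,\qquad
 \liminf_{n\to\infty}\frac{\ln\beta(n)}{\ln n}=\delta_*.
\]
\end{lemma}

\begin{proof}
The upper limit is at least $\gamma$ because $\rho[0,t]\le M(t)$. Conversely,
let $\theta>\gamma/2$, so that $E\rho[0,t]\le Ct^\theta$ for all $t\ge1$. For
integers $p\ge2$ and $t\ge1$, \eqref{e_sub} gives
\[
 M(pt)\le\sum_{i<p}\rho[0,it]+\max_{i<p}\,\max_{s\le t}\rho[it,it+s].
\]
By Lemma~\ref{l_tail}, the last term has mean at most $C_1EM(t)\ln p$, where
$C_1$ is an absolute constant. Fix $p$ with $C_1\ln p\le p^\theta/2$. Then
$a_j=p^{-j\theta}EM(p^j)$ satisfies $a_{j+1}\le Cp+a_j/2$, so it is bounded.
Thus $\Delta(r)\le Cr^{2\theta}$. The two consequences follow from the
definitions of $\Psi$ and $\beta$.
\end{proof}

\section{Intersections of random walks}\label{s_inter}

In this section and the next, $n$ is large and $L=\ln n$.

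\begin{definition}\label{d_good}
A site $z$ is \emph{$R$-good} if $\I^u$ meets $B(z,R/4)$ and
\[
 \rho_u(y,y')\le\Psi(R)L^7\qquad\text{for all }y,y'\in\I^u\cap B(z,R).
\]
Sites $z_1,\dots,z_q$ are \emph{$R$-spaced} if $\|z_i-z_j\|\ge4KR\,|i-j|$ for
all $i,j$.
\end{definition}

A subsequence of an $R$-spaced sequence is again $R$-spaced. The key estimate
of the paper is the following.

\begin{proposition}\label{p_good}
Let $L^{11}\le R\le20n$ and $1\le q\le n$, and let $z_1,\dots,z_q$ be
$R$-spaced. Then
\[
 \IP[\text{none of }z_1,\dots,z_q\text{ is }R\text{-good}]
 \le\exp(-cqR/L^5).
\]
\end{proposition}

Informally, for $q=1$, the proof has two steps. First, two points of
$\I^u\cap B(z,R)$ are very likely to be joined by some path in $B(z,KR)$,
since each of about $R$ other trajectories has a fair chance of linking them.
This says nothing about the length of the path. Second, divide $B(z,KR)$ into
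cells of side $r\approx R^{2/3}$; there are about $R$ of them. We show that
the box is unlikely to contain many more than $R$ points at mutual internal
distances much larger than $\Delta(r)$. The two facts together bound the
internal distance by about $R\Delta(r)=\Psi(R)$.

We begin with the second step. Fix an integer $r\in[2,n]$, and call the
translates of $\{0,\dots,r-1\}^3$ by vectors of $r\Z^3$ \emph{cells}. Put
\begin{equation}\label{e_param}
 m=4r^2\lceil L^3\rceil,\qquad D=\lceil L^6\Delta(r)\rceil,\qquad
 W=\lceil rL^3\rceil.
\end{equation}
Two points $y,y'\in\I^u$ are \emph{separated} if $\rho_u(y,y')>2D$ or
$\|y-y'\|>2W$.

\begin{lemma}\label{l_pack}
Let $\Lambda\subset\Z^3$ be non-empty with $|\Lambda|\le n^{10}$, and let $V$
be the number of cells within distance $W$ of $\Lambda$. For every integer
$k$ with $2V\le k\le n^3$,
\[
 \IP[\I^u\cap\Lambda\text{ contains }k\text{ pairwise separated points}]
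 \le2e^{-k}.
\]
\end{lemma}

\begin{proof}
Let $X^1,X^2,\dots$ be independent walks started from
$e_\Lambda/\capa\Lambda$, and let $\eta$ be an independent Poisson variable
with mean $u\capa\Lambda$. We may take $X^1,\dots,X^\eta$ to be the
trajectories that meet $\Lambda$, observed from their first entrance. Give
the $j$th visit of $X^i$ to $\Lambda$ the index $(i,j)$.

From any starting point, the mean number of visits to $\Lambda$ is at most
$C|\Lambda|$. By the strong Markov property, the number of visits has an
exponential tail on this scale. Also $\capa\Lambda\le|\Lambda|$. So, with
probability at least $1-e^{-n^4}$, all the visits of $X^1,\dots,X^\eta$ have
indices in $[1,n^{15}]^2$.

The \emph{piece} attached to a visit at time $\theta$ is the part of the walk
from time $\theta$ up to the first time $t$ at which
\[
 t=\theta+m,\quad\text{or}\quad\rho[\theta,t]=D,\quad\text{or}\quad
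 \|X_t-X_\theta\|=W.
\]
Pieces of $X^1,\dots,X^\eta$ that start at separated points are disjoint. It
is therefore enough to show that, for any $k$ fixed distinct indices,
\begin{equation}\label{e_fixed}
 \IP[\text{the $k$ visits occur and their pieces are pairwise disjoint}]
 \le2^ke^{-cL^2k}.
\end{equation}
Indeed, there are at most $n^{30k}=e^{30Lk}$ choices of the indices.

Order the indices lexicographically, and reveal the walks in this order. On
the event in \eqref{e_fixed}, each piece starts after the earlier ones have
ended. Call a piece \emph{wide} if its diameter is at least $2r$. Call it
\emph{new} if it is wide and visits a cell that no earlier wide piece visits.
At most $V\le k/2$ of the pieces are new.

Condition on everything up to the start of one of the pieces, and assume that
the earlier pieces have ended. We claim that
\begin{equation}\label{e_one}
 \IP[\text{the piece is not new and avoids the earlier pieces}\mid
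 \text{past}]\le e^{-cL^2}.
\end{equation}
This event can occur in three ways.
\begin{itemize}
\item The piece lasts fewer than $m$ steps. Since
$\Delta(\sqrt m)\le12\lceil L^3\rceil\Delta(r)$, Lemma~\ref{l_tail} gives
$P[M(m)\ge D]\le2^{-L^2}$. The probability of moving by $W$ within $m$ steps
is at most $6e^{-W^2/2m}\le e^{-cL^3}$.
\item The piece lasts $m$ steps and is not wide. In each of
$\lceil L^3\rceil$ consecutive blocks of $4r^2$ steps, the walk moves by at
least $2r$ with probability at least $c$. So this has probability at most
$e^{-cL^3}$.
\item The piece lasts $m$ steps, stays in cells visited by earlier wide
pieces, and avoids these pieces. Let $y$ be its position at the start of a
block. An earlier wide piece visits a point $y'$ in the cell of $y$, so it
contains a connected subset of $B(y',r)\subset B(y,2r)$ of diameter at least
$r$. By Lemma~\ref{l_hit}(i), the walk hits this subset during the block with
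conditional probability at least $c/L$. So this case has probability at most
$(1-c/L)^{L^3}\le e^{-cL^2}$.
\end{itemize}
This proves \eqref{e_one}. Now choose, in at most $2^k$ ways, a set of
$\lceil k/2\rceil$ pieces that are not new, and apply \eqref{e_one} to them
one after the other. This gives \eqref{e_fixed}.
\end{proof}

We turn to the first step. Local connectivity of $\I^u$ in a single box is
well understood, see~\cite{RS11,Pre25}. We need a version for several boxes
at once. A path \emph{joins} two sets if it meets both.

\begin{lemma}\label{l_join}
Let $R$, $q$ and $z_1,\dots,z_q$ be as in Proposition~\ref{p_good}. For each
$i$, let $A_i,A_i'\subset B(z_i,2R)$ be deterministic connected sets of
diameter at least $R/3$. The probability that, for every $i$, no path in
$\I^u\cap B(z_i,KR)$ joins $A_i$ and $A_i'$ is at most $\exp(-cqR/L^5)$.
\end{lemma}

\begin{proof}
Let $E_i$ be the set of trajectories which, after their first entrance in
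$B(z_i,2R)$, hit $A_i$ and then $A_i'$ before leaving $B(z_i,KR)$. By
Lemma~\ref{l_hit}(ii) and \eqref{e_pot}, $\nu(E_i)\ge cR/L^2$. By
\eqref{e_pot} and \eqref{e_both}, $\nu(E_i\cap E_j)\le CR/(1+|i-j|)$. The
Cauchy--Schwarz inequality gives
\[
 \nu\Big(\bigcup_iE_i\Big)\ge
 \frac{\big(\sum_i\nu(E_i)\big)^2}{\sum_{i,j}\nu(E_i\cap E_j)}
 \ge\frac{cq^2R^2L^{-4}}{qRL}=\frac{cqR}{L^5}.
\]
On the event in question, no trajectory with label at most $u$ belongs to
$\bigcup_iE_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_good}]
Call $z$ \emph{linked} if $\I^u$ meets $B(z,R/4)$ and any two points of
$\I^u\cap B(z,R)$ are joined by a path in $\I^u\cap B(z,KR)$. If none of the
$z_i$ is $R$-good, then either at least $q/2$ of them are not linked, or at
least $q/2$ are linked but not $R$-good.

Consider the first case. Splitting the labels into three intervals, write
$\I^u=\I_1\cup\I_2\cup\I_3$, where the $\I_a$ are independent copies of
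$\I^{u/3}$. For $a\in\{1,2,3\}$, let $\mathcal A_a(z)$ consist of the ball
$B(z,R/4)$ and, for both $a'\ne a$, of the components of
$\I_{a'}\cap B(z,2R)$ that meet $B(z,R)$. This family is independent of
$\I_a$ and has at most $CR^3$ members. Each member has diameter at least
$R/3$, because trajectories are infinite.

If $z$ is not linked, then for some $a$ there are $A,A'\in\mathcal A_a(z)$
that are not joined in $\I_a\cap B(z,KR)$. Indeed, if $\I^u$ misses
$B(z,R/4)$, take both sets equal to this ball. If two points are not joined,
they lie in $\I_{a'}$ and $\I_{a''}$ for some $a',a''$; take their components
and any $a\notin\{a',a''\}$. The same value of $a$ serves for at least $q/6$
of the sites. Conditioning on the other two parts and using
Lemma~\ref{l_join} at level $u/3$, we bound the probability of the first case
by
\[
 3\cdot2^q\big(CR^6e^{-cR/L^5}\big)^{q/6}\le\exp(-c'qR/L^5),
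\]
where we used $R/L^5\ge L^6$.

Consider the second case. Take $r=\lceil R^{2/3}\rceil$ in \eqref{e_param}
and $\Lambda=\bigcup_iB(z_i,KR)$. Then $W\le R$ and
$D\le CL^6\Delta(R^{2/3})$, and the number of cells satisfies
$V\le Cq(R/r)^3\le CqR$. If $z_i$ is linked but not $R$-good, some path in
$\I^u\cap B(z_i,KR)$ joins two points $y,y'$ with $\rho_u(y,y')>\Psi(R)L^7$.
Along this path $\rho_u(y,\cdot)$ takes every integer value between $0$ and
$\Psi(R)L^7$. Choosing one point for each multiple of $2D+1$, we get at least
\[
 \frac{\Psi(R)L^7}{2D+1}\ge cRL
\]
pairwise separated points in $B(z_i,KR)$. Points in different boxes are at
distance at least $2KR>2W$, so they are separated too. Thus $\I^u\cap\Lambda$
contains at least $cqRL$ pairwise separated points. Lemma~\ref{l_pack} with
$k=\max\{2V,\lceil qR\rceil\}$ bounds the probability of this by $2e^{-qR}$.
\end{proof}

\section{Upper bound for the large deviations}\label{s_upper}

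In this section we prove the following statement. It implies \eqref{e_upper},
since $x^u=x$ for $x\in\I^u$ and $\IP[0\in\I^u]>0$.

\begin{proposition}\label{p_upper}
For $u,\eps>0$ and $n$ large,
\[
 \IP\big[\rho_u(0^u,x^u)>\sigma_u(x)+\eps n\text{ for some }x\in B(n)\big]
 \le\exp\big(-c\beta(n)/L^{14}\big).
\]
\end{proposition}

\begin{proof}
Since $\beta(n)\ge n^{3/7}$, it suffices to prove the bound for each fixed
$x\in B(n)$. Put $b=\beta(n)/L^9$, so that $\Psi(b)\le2n/L^9$ by
\eqref{e_beta}. We use the following observation. If $z$ is $R$-good and
$\|z'-z\|\le R/4$, then $z^u$ and $(z')^u$ lie in $B(z,R)$, and so
\begin{equation}\label{e_step}
 \rho_u\big(z^u,(z')^u\big)\le\Psi(R)L^7.
\end{equation}
If $\|x\|\le b/4$, the claim follows from \eqref{e_step} and
Proposition~\ref{p_good} with $q=1$ and $R=b$. Assume from now on that
$\|x\|>b/4$.

\smallskip
\emph{Dyadic intervals.} Let $\ell=L^{11}$, and choose the integer $J$ with
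$\ell<2^{-J}\|x\|\le2\ell$. For $0\le i\le2^J$, let $y_i$ be the point
obtained by rounding the coordinates of $i2^{-J}x$. For $0\le j\le J$ put
$R_j=12\cdot2^j\ell$; then $b<R_J\le12n$. The intervals of level $j$ are the
intervals $[i2^j,(i+1)2^j]\subset[0,2^J]$. Such an interval is \emph{good} if
$y_{i2^j}$ is $R_j$-good, and \emph{bad} otherwise. The sites corresponding
to its endpoints are within distance $R_j/4$, so \eqref{e_step} applies to
good intervals.

Let $Z_j$ be the number of bad intervals of level $j$. We have
$\|y_{i2^j}-y_{i'2^j}\|\ge|i-i'|R_j/13$. Hence the sites $y_{i2^j}$ with $i$
in one residue class modulo $52K$ are $R_j$-spaced. By
Proposition~\ref{p_good} and a union bound, for $1\le q\le n$,
\[
 \IP[Z_j\ge52Kq]\le n^qe^{-cqR_j/L^5},\qquad
 \IP[Z_j\ge1]\le ne^{-cR_j/L^5}.
\]
Use the first bound with $q=\lceil b/R_j\rceil$ when $R_j\le b$, and the
second when $R_j>b$. Outside an event of probability $\exp(-cb/L^5)$, we
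obtain
\begin{equation}\label{e_Z}
 Z_j\le Cb/R_j\ \text{ if }R_j\le b,\qquad Z_j=0\ \text{ if }R_j>b.
\end{equation}

Assume \eqref{e_Z}. Then $[0,2^J]$ is good. Starting from it, keep splitting
each interval of positive level whose two halves are both good. We end with a
partition of $[0,2^J]$ into good intervals, each of which has level $0$ or
has a bad half. Put $\Theta=\Psi(R_0)L^7$, so that $R_0\le\Theta\le L^C$, and
\[
 F=\sum_{0\le i<2^J}\min\big\{\rho_u(y_i^u,y_{i+1}^u),\Theta\big\}\,
 \mathbf 1\{\I^u\cap B(y_i,R_0/4)\ne\emptyset\}.
\]
By the triangle inequality and \eqref{e_step},
\[
 \rho_u(0^u,x^u)\le F+\sum_{j<J}Z_j\Psi(2R_j)L^7.
\]
If $R_j\le b$, then $\Psi(2R_j)\le CR_j\Delta(b^{2/3})$. Since $J\le CL$,
\eqref{e_Z} gives
\begin{equation}\label{e_reduce}
 \rho_u(0^u,x^u)\le F+CL^8\Psi(b)\le F+Cn/L.
\end{equation}

\smallskip
\emph{The truncated sum.} By Lemma~\ref{l_mean}, the $i$th term of $F$ has
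mean at most $2^{-J}\sigma_u(x)+o(\ell)$, uniformly in $i$ and $x$. Hence
$\IE F\le\sigma_u(x)+o(n)$.

The $i$th term lies in $[0,\Theta]$ and depends only on
$\I^u\cap B(y_i,2\Theta)$. Let $U$ be the union of these balls, and let $f$
be the sum of their indicator functions. Then $F$ is a function of the
Poisson process with intensity $\mu=u\sum_ze_U(z)P_z$. Adding one path $w$ to
this process changes $F$ by at most $a(w)=\Theta\sum_{t\ge0}f(w_t)$. The
sites $y_i$ satisfy $\|y_i-y_{i'}\|\ge|i-i'|$, so by \eqref{e_pot} there is
$C_1\ge1$ such that
\[
 \Theta\,\sup_z\sum_yg(z,y)f(y)\le L^{C_1},\qquad u\capa U\le nL^{C_1}.
\]
Expanding the $k$th power of $a$, ordering the $k$ times and using the Markov
property, we get $\int a^kd\mu\le nL^{C_1}k!\,L^{kC_1}$.
Lemma~\ref{l_conc} with $\lambda=L^{-4C_1}$ therefore gives
$\ln\IE e^{\lambda(F-\IE F)}\le2nL^{-5C_1}$, and so
\[
 \IP[F\ge\IE F+\eps n/2]\le\exp(-n^{2/3}).
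\]
Since $\beta(n)\le Cn^{3/5}$, this and \eqref{e_reduce} complete the proof.
\end{proof}

\section{Lower bound for the large deviations}\label{s_lower}

To build the labyrinth we must connect long stretches of the walk without
creating shortcuts. For this we use bridges. A path from $0$ to $v$ is a
\emph{bridge} if its first coordinate stays in $[0,v_1]$, where
$v_1=v\cdot\e_1$. The \emph{weight} of a family of finite paths is the sum of
$6^{-\text{length}}$ over the family. The \emph{span} of a path is the
internal distance between its endpoints within its own range.

\begin{lemma}\label{l_bridge}
For $r$ large there is $v\in\Z^3$ such that the bridges from $0$ to $v$ that
stay in $B(2r\ln r)$ and have span at least $\Delta(r)/\ln^4r$ have weight at
least $r^{-12}$.
\end{lemma}

\begin{proof}
Since $M(r^2)\le r^2$ and $EM(r^2)=\Delta(r)\ge1$, we have
$P[M(r^2)\ge\Delta(r)/2]\ge1/(2r^2)$. So there is $t\le r^2$ with
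\begin{equation}\label{e_t}
 P_0[\rho[0,t]\ge\Delta(r)/2]\ge1/(2r^4).
\end{equation}

We cut $X_0,\dots,X_t$ by the method of Hammersley and Welsh~\cite{HW62}. Let
$Y=X\cdot\e_1$, and let $\tau_0$ be a time at which $Y$ is maximal on
$[0,t]$. As long as $\tau_{j-1}<t$, let $\tau_j$ be the last time at which
$Y$ attains its minimum ($j$ odd) or its maximum ($j$ even) over
$[\tau_{j-1},t]$. The times $\tau_j$ increase strictly. On $[\tau_{j-1},t]$,
$Y$ stays between $Y_{\tau_{j-1}}$ and $Y_{\tau_j}$. So each portion
$[\tau_{j-1},\tau_j]$ is a bridge, up to translation and reflection. The
heights $|Y_{\tau_j}-Y_{\tau_{j-1}}|$ are non-increasing, and at most one of
them is zero.

Let $a\le t$ be a power of $2$, and suppose that $k$ of the heights lie in
$[a,2a)$. Then, starting at some time $\tau\le t$, $Y$ makes $k$ successive
moves of size at least $a$ within a window of length less than $2a$. For
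fixed $\tau$, observe $Y$ each time it has moved by $\lceil a/2\rceil$ since
the previous observation. This gives a simple symmetric walk. Each of the $k$
moves contains a step of this walk, and no four consecutive steps among the
first $k$ go in the same direction. The probability of this is at most
$(7/8)^{\lfloor k/4\rfloor}$. Take $k=\lceil\ln^2r\rceil$, sum over $\tau$
and $a$, and treat $[0,\tau_0]$ in the same way after reversing time. Outside
an event of probability $e^{-c\ln^2r}$, the path is cut into at most
$7\ln^3r$ bridges. Outside another such event, it stays in $B(r\ln r)$.

By \eqref{e_sub} and \eqref{e_t}, with probability at least $1/(4r^4)$ one of
these bridges has span at least $\Delta(r)/\ln^4r$ and diameter at most
$2r\ln r$. There are at most $r^4$ choices for its time interval, two for its
orientation, and $(5r\ln r)^3$ for its displacement. One of the choices has
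probability at least $r^{-12}$.
\end{proof}

\begin{lemma}\label{l_cell}
Let $r$ be large and $s=\lceil10r\ln r\rceil$.
\begin{itemize}
\item[(i)] Let $Q$ be a rectangular box with sides in $[s/2,3s]$. The paths
in $Q$ between any two given points of $Q$ have weight at least $r^{-C}$.
\item[(ii)] The paths in $B(s)$ from $-s\e_1$ to $s\e_1$ that visit $0$ and
have span at least $\Delta(r)/\ln^4r$ have weight at least $r^{-C}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The weight is the Green function of the walk killed outside $Q$. It is
the time integral of the heat kernel of the killed continuous-time walk,
which is a product of three one-dimensional kernels. On $\{1,\dots,k\}$, with
$\theta=\pi/(k+1)$ and $\lambda_j=(1-\cos j\theta)/3$, the kernel is
\[
 \frac2{k+1}\sum_{j=1}^ke^{-\lambda_jt}\sin(ja\theta)\sin(ja'\theta).
\]
We have $|\sin j\phi|\le j|\sin\phi|$ and
$\lambda_j-\lambda_1\ge c(j^2-1)/k^2$. So, for $t\ge Cs^2$, the sum is at
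least half of its first term. Hence the heat kernel of $Q$ is at least
$cs^{-9}$ for $t\in[Cs^2,Cs^2+1]$.

(ii) Take $v$ from Lemma~\ref{l_bridge}. Go from $-s\e_1$ to $-2\e_1$ inside
$[-s,-2]\times[-s,s]^2$, and make two steps to $0$. Follow one of the bridges
of Lemma~\ref{l_bridge} to $v$, and make two steps to $v+2\e_1$. Then go to
$s\e_1$ inside $[v_1+2,s]\times[-s,s]^2$. Each of the planes $\{x_1=-1\}$ and
$\{x_1=v_1+1\}$ is visited exactly once. Therefore the span is at least that
of the bridge, and the path determines its parts. The weights multiply, and
we conclude by (i).
\end{proof}

\begin{proposition}\label{p_lab}
Fix $0<u'\le u''$. For $b$ large there are an integer $R_b\le Cb\ln b$ and an
event $\mathcal L_b$, determined by the trajectories with label at most $u''$
that meet $B(R_b)$, such that $\IP[\mathcal L_b]\ge e^{-Cb\ln b}$ and, on
$\mathcal L_b$:
\begin{itemize}
\item $\I^{u'}\cap B(R_b)=\I^{u''}\cap B(R_b)$, and this set contains $0$;
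\item every path in this set from $0$ to $\{y:\|y\|=R_b\}$ has length at
least $c\Psi(b)/\ln^4b$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $r=b^{2/3}$ and $s=\lceil10r\ln r\rceil$, let $k=\lceil b^{1/3}\rceil$,
and put $R_b=(2k+1)(s+1)$. Consider the cubes $B((2s+2)z,s)$ with
$z\in\{-k,\dots,k\}^3$. They lie in $B(R_b-1)$, and neighbouring cubes are
separated by one layer of sites.

Order the cubes as a snake. It runs along rows parallel to $\e_1$, reverses
its direction after each row, and fills one horizontal layer before moving to
the next. The row through the origin is then the middle row. Call the
midpoint between the centres of two consecutive cubes a \emph{gate}. Add a
first gate $p$ and a last gate $p'$ on $\{\|y\|=R_b\}$, adjacent to the
centres of the outer faces of the first and last cubes that are orthogonal to
$\e_1$.

Consider the paths from $p$ to $p'$ that pass through the gates in order and,
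between two consecutive gates, stay in the corresponding cube. In each cube
that is not at the end of a row, we require the path to be one of those in
Lemma~\ref{l_cell}(ii), suitably translated and reflected. By
Lemma~\ref{l_cell}, these paths have weight at least
$r^{-C(2k+1)^3}\ge e^{-Cb\ln b}$. Each of them visits $0$ and ends at its
first visit to $p'$.

In the range of such a path, different cubes are connected only through the
gates. There are at least $k^3\ge b$ cubes of the type in
Lemma~\ref{l_cell}(ii) on each side of the central cube. So the internal
distance from $0$ to $\{p,p'\}$ is at least
$b\Delta(r)/\ln^4r\ge\Psi(b)/\ln^4b$.

Let $\mathcal L_b$ be the event that exactly one trajectory with label at
most $u''$ meets $B(R_b)$, that its label is at most $u'$, and that it enters
$B(R_b)$ at $p$, follows one of these paths, and never returns to $B(R_b)$
afterwards. Then
\[
 \IP[\mathcal L_b]\ge u'e^{-u''\capa B(R_b)}\,e_{B(R_b)}(p)\,
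 e^{-Cb\ln b}\,e_{B(R_b)}(p').
\]
Both escape probabilities are at least $c/R_b$, by the gambler's ruin
estimate for the first coordinate and \eqref{e_pot}. Finally,
$\capa B(R_b)\le Cb\ln b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
It remains to prove \eqref{e_lower}. Let $L=\ln n$, and apply
Proposition~\ref{p_lab} with $u'=u''=u$ and $b=\beta(n)L^5$. Then $R_b=o(n)$
and $\IP[\mathcal L_b]\ge\exp(-C\beta(n)L^6)$. By \eqref{e_beta}, on
$\mathcal L_b$ every point of $\I^u\setminus B(R_b)$ is at internal distance
at least $cnL>An$ from $0$.

By \eqref{e_both}, the trajectories that visit $x$ and avoid $B(R_b)$ have
$\nu$-measure at least $\capa\{x\}-CR_b/n\ge c$. They are independent of
$\mathcal L_b$. Hence
$\IP[\mathcal L_b,\ x\in\I^u]\ge c\,\IP[\mathcal L_b]$, which gives
\eqref{e_lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_delta}]
If $\delta<\delta_*$, then $\beta(n)/\ln^{15}n\ge n^\delta$ for large $n$, by
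Lemma~\ref{l_exponent}. So \eqref{e_CP} follows from \eqref{e_upper} with
$\eps=C-\max_{\|x\|\le1}\sigma_u(x)$. If $\delta>\delta_*$, then
$\beta(n)\ln^7n\le n^\delta/2$ for infinitely many integers $n$, and
\eqref{e_lower} with $A=C$ contradicts \eqref{e_CP}.
\end{proof}

\begin{remark}\label{r_lerw}
Let $N_s$ be the length of the loop erasure of a walk started at $0$ and
stopped on leaving the Euclidean ball of radius $s$. It is known that
$EN_s\le s^{5/3+o(1)}$ and $P[N_s\ge\lambda EN_s]\le2e^{-c\lambda}$ for
$\lambda\ge1$, see~\cite{Shi18}. Take $s=\lceil10r\ln r\rceil$. With
probability at least $r^{-C}$, the walk follows a bridge of
Lemma~\ref{l_bridge}, makes two steps in direction $\e_1$, and then stays in
$\{x_1\ge v_1+2\}$ until it leaves the ball. In that case
$N_s\ge\Delta(r)/\ln^4r$. Hence $\Delta(r)\le C(\ln r)^5EN_s$, and
$\gamma\le5/3$. None of our proofs uses this bound.
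\end{remark}

\section{Random walk on the torus}\label{s_torus}

We identify boxes of the torus with boxes of $\Z^3$, and we use two known
facts. The first is the standard heat kernel bound
\begin{equation}\label{e_heat}
 P_x[X_t=y]\le C(t^{-3/2}+N^{-3}),\qquad t\ge1,
\end{equation}
for the walk on the torus. The second is a coupling, see
\cite[Theorem~1.1]{TW11} and~\cite{CT16}: for $u>0$ and $N$ large, the walk
and the random interlacement can be coupled so that, with probability at
least $1-N^{-5}$,
\begin{equation}\label{e_coupling}
 \I^{u/2}\subset\I^u_N\subset\I^{2u}\qquad\text{inside }B(N^{1/2}).
\end{equation}

Put
\[
 n=\big\lceil\Psi(\ln N)(\ln\ln N)^{40}\big\rceil,\qquad L=\ln n,\qquad
 R=L^7\ln N.
\]
For large $N$ we have $\ln\ln N\le L\le3\ln\ln N$, and \eqref{e_Psi} gives
\begin{equation}\label{e_scales}
 \beta(n)\ge L^{16}\ln N,\qquad \Psi(R)L^7\le n,\qquad L^{11}\le R\le n.
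\end{equation}
The inclusions \eqref{e_coupling} do not control the distance from the points
of $\I^u_N\setminus\I^{u/2}$. For these we repeat the argument of
Section~\ref{s_inter}.

\begin{lemma}\label{l_local}
For every site $z$ of the torus, with probability at least $1-N^{-4}$, we
have $\rho^u_N(y,y')\le n$ for all $y,y'\in\I^u_N\cap B(z,R)$.
\end{lemma}

\begin{proof}
We first show that any two such points are joined in $\I^u_N\cap B(z,KR)$.
Let $\tau=\lfloor uN^3\rfloor$. Cut $[0,\tau]$ into seven intervals of
lengths equal up to rounding, and let $\I_1,\dots,\I_7$ be the corresponding
ranges. Outside an event of probability $Ce^{-cN^3/R^2}$, none of them is
contained in $B(z,2R)$. Let $\mathcal A_a$ be the family of components of
$\I_{a'}\cap B(z,2R)$, $|a'-a|\ge2$, that meet $B(z,R)$ and have diameter at
least $R/3$. For any $a'$ and $a''$ there is $a$ with $|a-a'|\ge2$ and
$|a-a''|\ge2$. So, if two points are not joined, then for some $a$ two
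members of $\mathcal A_a$ are not joined in $\I_a\cap B(z,KR)$.

Consider the walk on the $a$th interval, on the intervals before the
$(a-1)$th, and on those after the $(a+1)$th. By \eqref{e_heat}, the joint law
of these three parts is at most $C$ times the product of their laws. Under
the product law, $\I_a$ is independent of $\mathcal A_a$. By
\eqref{e_coupling}, it contains a copy of $\I^{u/20}$ inside $B(z,KR)$,
except with probability $N^{-5}$. Lemma~\ref{l_join} with $q=1$ now bounds
the probability that two points are not joined by
\[
 CR^6\big(e^{-cR/L^5}+N^{-5}\big)+Ce^{-cN^3/R^2}=o(N^{-4}).
\]

Next, let $r=\lceil R^{2/3}\rceil$ and $\Lambda=B(z,KR)$, and define $m$, $D$
and $W$ by \eqref{e_param}. By \eqref{e_heat}, the mean number of visits to
$\Lambda$ up to time $\tau$ is at most $C|\Lambda|$, from any starting point.
Pieces have diameter at most $2W\ll N$, so they behave as in $\Z^3$. The
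proof of Lemma~\ref{l_pack} therefore applies, with a single walk, to the
visits that occur before time $\tau-m$. It shows that, outside an event of
probability $2e^{-R}=o(N^{-4})$, there are at most $CR$ points of $\Lambda$
that are visited before time $\tau-m$ and have mutual $\rho^u_N$-distances
larger than $2D$.

Suppose that $y,y'$ are joined in $\I^u_N\cap\Lambda$ and that
$\rho^u_N(y,y')>\Psi(R)L^7$. The values of $\rho^u_N(y,\cdot)$ on
$\{X_{\tau-m},\dots,X_\tau\}$ lie in an interval of length $m$, and
$m\le CR^{4/3}L^3\le\Psi(R)$. Leaving out these values and arguing as in
Proposition~\ref{p_good}, we find $cRL$ points of the kind just described.
This is impossible for large $N$, and the lemma follows from
\eqref{e_scales}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_torus}]
(a) Let $C_2=1+\max_{\|x\|\le1}\sigma_{u/2}(x)$, and fix a site $z$. Apply
Proposition~\ref{p_upper} at level $u/2$ with $\eps=1$, together with
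\eqref{e_scales} and \eqref{e_coupling}. Note also that $\I^{u/2}$ misses a
given ball of radius $R/4$ with probability at most $e^{-cR}$. We obtain
that, with probability at least $1-N^{-4}$, for every $z'\in B(z,n)$ the set
$\I^u_N$ contains a path of length at most $C_2n$ from $B(z,R/4)$ to
$B(z',R/4)$.

With probability tending to one, this property and that of
Lemma~\ref{l_local} hold for all $N^3$ sites $z$. Given distinct
$x,y\in\I^u_N$, choose $x=z_0,z_1,\dots,z_k=y$ with $z_{i+1}\in B(z_i,n)$ and
$k=\lceil d_N(x,y)/n\rceil$. Take the $k$ paths above, and connect them to
each other and to $x$ and $y$ by Lemma~\ref{l_local}. This gives
$\rho^u_N(x,y)\le kC_2n+(k+1)n$, which proves (a).

(b) Apply Proposition~\ref{p_lab} with $u'=u/2$, $u''=2u$ and
$b=\ln N/(\ln\ln N)^2$. Then $R_b=o(\ln N)$ and
$\IP[\mathcal L_b]\ge N^{-o(1)}$. By \eqref{e_Psi}, the length guaranteed by
the proposition is at least $\Psi(\ln N)/(\ln\ln N)^9$.

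Place $\lfloor N^{1/10}\rfloor$ translates of $B(R_b)$ in $B(N^{1/2})$, at
mutual distances at least $N^{3/10}$. Let $\omega_i$ be the process of
trajectories with label at most $2u$ that meet the $i$th box, and let
$\omega_i'$ consist of those that meet no other box. The $\omega'_i$ are
independent, and $\IP[\omega_i\ne\omega_i']\le N^{-1/5+o(1)}$ by
\eqref{e_both}. So $\omega'_i$ belongs to the translate of $\mathcal L_b$
with probability at least $N^{-o(1)}$. With probability tending to one, this
happens for some $i$, and $\omega_i=\omega_i'$ for all $i$. By
\eqref{e_coupling}, $\I^u_N$ then coincides with the labyrinth inside the
$i$th box, and the centre of this box is the required point $x$.

Finally, if $\kappa>1+2\gamma/3$, then \eqref{e_CPtorus} follows from (a) and
Lemma~\ref{l_exponent}. If $\kappa<1+2\gamma/3$, choose $\kappa'$ with
$\max\{\kappa,1\}<\kappa'<1+2\gamma/3$. By Lemma~\ref{l_exponent} and (b),
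along a sequence of $N$ and with probability tending to one, some
$x\in\I^u_N$ is at internal distance at least $\ln^{\kappa'}N$ from every
$y\in\I^u_N$ with $d_N(x,y)\ge\ln N$. The range is connected and, with
probability tending to one, has diameter larger than $N^{1/2}$. So it
contains a point $y$ with
$d_N(x,y)=\lceil(\ln N)^{\max\{\kappa,1\}}\rceil$. For this pair the ratio
$\rho^u_N(x,y)/d_N(x,y)$ tends to infinity, and \eqref{e_CPtorus} fails.
\end{proof}

\end{document}
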